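\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IF}{\mathbb{F}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Optimality of Zink's bound for curves\\ with generators of low degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a curve of genus $g\ge 2$ over the field with $q=p^{n}$ elements, whose function field is generated by two functions of degrees $d_{1}$ and $d_{2}$. We prove that $\#X(\IF_{q})$ is at most $6q$ or at most $2p^{\lfloor n/2\rfloor}(g-1)+10(gq^{2}d_{1}d_{2})^{1/3}$. There is no condition on the characteristic, the degrees or the order sequences, and the constant $2$ is best possible. It follows that over $\IF_{p^{3}}$ Ihara's constant, restricted to curves with generators of nearly minimal degree, equals $2p+O(1)$. For these curves Zink's lower bound is thus optimal up to an additive constant.
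\end{abstract}

\section{Introduction}

Let $q=p^{n}$ be a power of a prime $p$ and put $m=\lfloor n/2\rfloor$. Write $N_{q}(g)$ for the number of rational points of an optimal curve of genus $g$ over $\IF_{q}$, that is, of a curve with as many rational points as its genus allows. In low genus one can sometimes list the optimal curves, as Rigato \cite{rigato} does over $\IF_{2}$. In high genus the basic problem is to find Ihara's constant $A(q)=\limsup_{g} N_{q}(g)/g$. Drinfeld and Vl\u{a}du\c{t} \cite{dv} proved that $A(q)\le\sqrt{q}-1$, and equality holds for even $n$ \cite{ihara}, \cite{tvz}. For odd $n$ no value of $A(q)$ is known. Serre \cite{serre} gave a lower bound of order $\log q$, and for $n=2m+1\ge 3$ Bassa, Beelen, Garcia and Stichtenoth \cite{bbgs} showed that
\begin{equation}\label{Bq}
A(q)\ge B(q):=2\Big(\frac{1}{p^{m}-1}+\frac{1}{p^{m+1}-1}\Big)^{-1}.
\end{equation}
The case $B(p^{3})=2(p^{2}-1)/(p+2)$ is due to Zink \cite{zink}. For large $p$ the number $B(q)$ is close to $2p^{m}$, so that it falls short of $\sqrt{q}$ by a factor of about $\sqrt{p}/2$. Our main result is an upper bound in which $2p^{m}$ appears as well.

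\begin{theorem}\label{main}
Let $X$ be a curve of genus $g\ge 2$ over $\IF_{q}$ having $N>6q$ rational points. Suppose that the function field of $X$ over $\overline{\IF}_{q}$ is generated by two functions of degrees $d_{1}$ and $d_{2}$. Then
\begin{equation}\label{mainineq}
\frac{N}{g-1}\le 2p^{m}+864\,\frac{q^{2}d_{1}d_{2}}{N^{2}}.
\end{equation}
In particular $N\le 2p^{m}(g-1)+10\,(gq^{2}d_{1}d_{2})^{1/3}$.
\end{theorem}

Denote by $\kappa(X)$ the least value of $q^{2}d_{1}d_{2}/N^{2}$ over all pairs of generators. Every non-constant function on $X$ has degree at least $N/(q+1)$, so $\kappa(X)$ measures how far the generators are from having the least degree that the rational points permit. We put
\[
A(q;\kappa)=\limsup_{g(X)\to\infty,\;\kappa(X)\le\kappa}\frac{\#X(\IF_{q})}{g(X)},
\]
and $A(q;\kappa)=0$ if the genus of these curves is bounded.

\begin{theorem}\label{ihara}
For all $q$ and $\kappa>0$ one has $A(q;\kappa)\le 2p^{m}+864\kappa$. If $n\ge 3$ is odd and $\kappa\ge 2$, then also $A(q;\kappa)\ge B(q)$. In particular, for every prime $p$ and every $\kappa\ge 2$,
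\[
2p-4< A(p^{3};\kappa)\le 2p+864\kappa .
\]
\end{theorem}

So for odd $n\ge 3$ one has $A(q;\kappa)\sim 2p^{m}$ as $p\to\infty$, uniformly in the range $2\le\kappa=o(p^{m})$. Over prime fields $A(p;\kappa)$ is bounded independently of $p$. We stress that we neither determine $A(q)$ nor lower the Drinfeld-Vl\u{a}du\c{t} bound for unrestricted curves: when $d_{1}$ and $d_{2}$ are both comparable to $g$, inequality \eqref{mainineq} gives nothing new. What we show is that a family of curves doing substantially better than $2p^{m}$ cannot have generators of low degree, as the towers of \cite{bgs} and \cite{bbgs} do. We have not tried to optimize the constants $6$, $10$ and $864$.

The closest earlier work is that of St\"ohr and Voloch \cite{sv}. Their theorem gives estimates of the size of our second term, provided that suitable linear systems on $X$ are Frobenius classical. Over prime fields, with restrictions on the degrees, estimates of this size were obtained by Garcia and Voloch \cite{gvfermat} for Fermat curves, and Corvaja and Zannier \cite{cz} proved a related inequality for arbitrary curves. Extension fields are treated in \cite{ccs} for a problem on sumsets of multiplicative subgroups. Classicality can fail for curves with many points, and then the theorem of St\"ohr and Voloch involves orders on which there is no a priori control. Theorem \ref{main} says that all such failures are accounted for by the single term $2p^{m}(g-1)$.

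The proof has three steps. After recalling in Section \ref{sec: surface} the intersection theory of the diagonal and the graph of Frobenius, we construct in Section \ref{sec: osculating} an auxiliary function in the manner of Stepanov and Bombieri \cite{bombieri}. It defines an irreducible plane curve of low degree, which osculates $X$ at a generic point and passes through the Frobenius image of that point. In Section \ref{sec: diagonal} we prove that the order of contact at the first point is a power of $p$. This extends a phenomenon found by Hefez and Voloch \cite{hv} for tangent lines; see also \cite{gvwronskian}. In Section \ref{sec: frobenius} we show that the order of contact at the second point may be replaced by its $p$-part, and we deduce Theorem \ref{main}. Theorem \ref{ihara} is proved in Section \ref{sec: towers}. Finally, Section \ref{sec: examples} deals with sharpness, with plane curves and with arbitrary linear systems.

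\section{The diagonal and the graph of Frobenius of a curve}\label{sec: surface}

Unless it is called a plane curve, a curve is smooth, projective and absolutely irreducible. Let $X$ be a curve of genus $g\ge 2$ over $\IF_{q}$ with $N\ge 1$ rational points, and put $\gamma=2g-2$. We regard $X$ as a curve over $k=\overline{\IF}_{q}$, with function field $K$. For a divisor $M$ we write $\cL(M)\subset K$ for its Riemann-Roch space. The Frobenius endomorphism $F:X\to X$ is a purely inseparable $k$-morphism of degree $q$. It induces a $k$-algebra homomorphism $F^{*}:K\to K$, which multiplies degrees by $q$.

We denote the points of $X\times X$ by $(x,y)$. Let $\Delta$ be the diagonal and $\Gamma$ the graph $y=F(x)$. As in Weil's proof of the Riemann hypothesis \cite[Exercise V.1.10]{hartshorne}, one has
\begin{equation}\label{intersections}
\Delta^{2}=-\gamma,\qquad \Gamma^{2}=-q\gamma,\qquad \Delta\cdot\Gamma=N.
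\end{equation}
We view the elements of $K\otimes_{k}K$ as rational functions of $(x,y)$. Their orders of vanishing along $\Delta$ and $\Gamma$ are non-negative.

\begin{definition}
A non-zero element $h\in K\otimes_{k}K$ has \emph{type} $(\alpha,\beta)$ if $h\in\cL(M)\otimes\cL(M')$ for some divisors with $\deg M\le\alpha$ and $\deg M'\le\beta$.
\end{definition}

\begin{proposition}\label{two}
Let $h$ have type $(\alpha,\beta)$, and put $c=\ord_{\Delta}h$ and $\mu=\ord_{\Gamma}h$. Then
\begin{align}
\mu N&\le \alpha+\beta+c\gamma, \label{first}\\
cN&\le \alpha+q\beta+\mu q\gamma. \label{second}
\end{align}
\end{proposition}

\begin{proof}
The divisor $R=\dv h+M\times X+X\times M'-c\Delta-\mu\Gamma$ is effective and contains neither $\Delta$ nor $\Gamma$. Hence $R\cdot\Delta\ge 0$ and $R\cdot\Gamma\ge 0$. By \eqref{intersections} these numbers are $\deg M+\deg M'+c\gamma-\mu N$ and $\deg M+q\deg M'-cN+\mu q\gamma$.
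\end{proof}

\begin{corollary}\label{gonality}
Every non-constant $f\in K$ satisfies $q\deg f\ge\frac{2}{3}N$. Moreover $N\le\frac{3}{2}q\gamma$.
\end{corollary}

\begin{proof}
The function $f(y)-f(x)$ has type $(\deg f,\deg f)$ and vanishes on $\Delta$. It does not vanish on $\Gamma$, since $F^{*}f$ and $f$ have different degrees. So \eqref{second} gives $N\le (q+1)\deg f\le\frac{3}{2}q\deg f$. For the second assertion take for $f$ the ratio of two independent regular differentials.
\end{proof}

\begin{lemma}\label{siegel}
Let $T\ge 3$ be an integer, $M'$ a divisor of degree $\beta$, and $W\subseteq\cL(M')$ a subspace of dimension at least $2T$. Put $\alpha=\beta+T\gamma$ and let $M$ be a divisor of degree $\alpha$. Then there is a non-zero $h\in\cL(M)\otimes W$ with $\ord_{\Delta}h\ge T$.
\end{lemma}

\begin{proof}
The dimension of $\cL(M)\otimes W$ is at least $2T(\alpha+1-g)=T(2\alpha-\gamma)$. Filter this space by the order along $\Delta$. The conormal bundle of $\Delta$ has degree $\gamma$, so the $i$-th graded piece embeds in the space of sections of a line bundle of degree $\alpha+\beta+i\gamma$ on $\Delta$. The first $T$ pieces have therefore total dimension at most $T(\alpha+\beta+1+\gamma(T-1)/2)$. This is less than $T(2\alpha-\gamma)$, because $\gamma(T-1)/2>1$.
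\end{proof}

We shall compute orders by means of Hasse derivatives. Let $u\in K$ be separating and let $D^{(i)}$ be the $i$-th Hasse derivative with respect to $u$. The function $t=u(y)-u(x)$ is a uniformizer along $\Delta$, and every $f\in K$ has the expansion
\begin{equation}\label{taylor}
f(y)=\sum_{i\ge 0}(D^{(i)}f)(x)\,t^{i}.
\end{equation}
The pull-back of $\Delta$ under $(x,y)\mapsto(F(x),y)$ is $\Gamma$. Hence $t=u(y)-u(F(x))$ is a uniformizer along $\Gamma$, and there \eqref{taylor} holds with coefficients $F^{*}(D^{(i)}f)$. In both expansions the operator $D_{y}^{(i)}=1\otimes D^{(i)}$ acts by $t^{j}\mapsto\binom{j}{i}t^{j-i}$. In particular it lowers $\ord_{\Delta}$ by at most $i$. By symmetry so does $D_{x}^{(i)}=D^{(i)}\otimes 1$.

\begin{definition}
Let $H\in K[U,V]$ be a non-zero polynomial. We denote by $M_{H}$ the least divisor such that all coefficients of $H$ lie in $\cL(M_{H})$. The \emph{height} of $H$ is $\hgt(H)=\deg M_{H}$.
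\end{definition}

The height is non-negative and does not change when $H$ is multiplied by an element of $K^{*}$. By Gauss's Lemma $\hgt(H_{1}H_{2})=\hgt(H_{1})+\hgt(H_{2})$. So the height of a factor of $H$ is at most $\hgt(H)$. For non-constant $f\in K$ one has $\hgt(U-f)=\deg f$.

\section{Construction of an osculating curve}\label{sec: osculating}

In this section and the next two we suppose that $K=k(u,v)$, with $\deg u=d_{1}$ and $\deg v=d_{2}$. One of the two generators is separating, and we may assume that it is $u$. Put $\kappa=q^{2}d_{1}d_{2}/N^{2}$. By Corollary \ref{gonality} we have $\kappa\ge 4/9$. Inequality \eqref{mainineq} is clear when $N\le 432\kappa\gamma$, so we assume that
\begin{equation}\label{hyp}
N>6q\qquad\textrm{and}\qquad N>432\kappa\gamma .
\end{equation}
We fix the parameters
\begin{gather*}
r_{1}=\lfloor 6qd_{2}/N\rfloor,\qquad r_{2}=\lfloor 6qd_{1}/N\rfloor,\qquad T=\lfloor 12\kappa\rfloor+2,\\
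\beta=r_{1}d_{1}+r_{2}d_{2},\qquad \alpha=\beta+T\gamma .
\end{gather*}
They satisfy
\begin{equation}\label{par1}
r_{1}r_{2}\le 36\kappa<(r_{1}+1)(r_{2}+1),\qquad 12\kappa+1<T\le 18\kappa,\qquad q\beta\le 12\kappa N.
\end{equation}
By Corollary \ref{gonality} the last inequality gives $\beta\le 18\kappa\gamma$. Therefore
\begin{equation}\label{par2}
\alpha\le 36\kappa\gamma<N/12,\qquad \alpha+\beta\le 54\kappa\gamma<N/8.
\end{equation}

Let $M'=r_{1}(u)_{\infty}+r_{2}(v)_{\infty}$, a divisor of degree $\beta$. Let $W\subseteq\cL(M')$ be the span of the monomials $u^{i}v^{j}$ with $0\le i\le r_{1}$ and $0\le j\le r_{2}$. Since $N>6q$ we have $r_{2}<d_{1}=[K:k(u)]$, so these monomials are linearly independent over $k$. To a non-zero polynomial $H=\sum a_{ij}U^{i}V^{j}\in K[U,V]$ of degree at most $r_{1}$ in $U$ and at most $r_{2}$ in $V$ we can thus attach the non-zero function
\[
h(x,y)=\sum a_{ij}(x)\,u(y)^{i}v(y)^{j}\;\in\;\cL(M_{H})\otimes W.
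\]

\begin{proposition}\label{osculating}
There is an irreducible polynomial $H\in K[U,V]$, of degrees $\delta_{1}\le r_{1}$ in $U$ and $\delta_{2}\le r_{2}$ in $V$ and of height at most $\alpha$, for which the orders $c=\ord_{\Delta}h$ and $\mu=\ord_{\Gamma}h$ satisfy
\begin{equation}\label{cmu}
\mu\ge 1,\qquad N\le\frac{c}{\mu}\gamma+54\kappa\gamma,\qquad \frac{c}{\mu}\ge\frac{7N}{8\gamma}>378\kappa .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{par1} we have $T\ge 3$ and $\dim W\ge 2T$. Lemma \ref{siegel} provides a polynomial $H_{0}$ of height at most $\alpha$ whose function $h_{0}$ has order at least $T$ along $\Delta$. If $h_{0}$ did not vanish on $\Gamma$, then \eqref{second} would give $TN\le\alpha+q\beta<(12\kappa+1)N$, contrary to \eqref{par1}. So $h_{0}$ vanishes on $\Gamma$, and the same is true for the function $h$ of some irreducible factor $H$ of $H_{0}$.

This factor has height at most $\alpha$, so that $h$ has type $(\alpha,\beta)$. Dividing \eqref{first} by $\mu\ge 1$ we find $N\le\alpha+\beta+c\gamma/\mu$. The remaining assertions follow from \eqref{par2} and \eqref{hyp}.
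\end{proof}

We keep the notation $H$, $h$, $c$, $\mu$ in the next two sections, and we scale $H$ so that one of its coefficients is $1$.

\section{The order of contact along the diagonal}\label{sec: diagonal}

We imposed a contact of order at most $18\kappa$, but the rational points forced a much larger one. We show that this can only happen through inseparability.

\begin{proposition}\label{ppower}
The order $c$ is a power of $p$, and all coefficients of $H$ are $p$-th powers in $K$.
\end{proposition}

\begin{proof}
The coefficients of $H$ do not all lie in $k$, for a non-zero function of $y$ alone does not vanish on $\Gamma$. So there is a largest power $e\ge 1$ of $p$ such that we can write $H=\sum b_{ij}^{e}U^{i}V^{j}$ with $b_{ij}\in K$.

We first note that $e$ divides $c$. Indeed, apply \eqref{taylor} with the roles of $x$ and $y$ exchanged. It expresses $b_{ij}(x)$ as a power series in $t$ whose coefficients are functions of $y$. Then $b_{ij}(x)^{e}$, and hence $h$, is such a power series in $t^{e}$.

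Next consider the polynomial
\[
H'=\sum (D^{(1)}b_{ij})^{e}\,U^{i}V^{j}.
\]
It is non-zero by the maximality of $e$. Its degrees do not exceed those of $H$, and it has a coefficient $0$ where $H$ has a coefficient $1$. So $H$ does not divide $H'$. As $H$ is irreducible, B\'ezout's Theorem on $\IP^{1}\times\IP^{1}$ over $K$ gives
\[
\dim_{K}K[U,V]/(H,H')\le 2\delta_{1}\delta_{2}\le 72\kappa .
\]
Since $D^{(e)}(b^{e})=(D^{(1)}b)^{e}$, the function attached to $H'$ is $D_{x}^{(e)}h$. Its order along $\Delta$ is at least $c-e$. Hence both $H$ and $H'$ are in the kernel of the $K$-algebra homomorphism $K[U,V]\to K[[t]]/(t^{c-e})$ that sends $U$ and $V$ to the expansions \eqref{taylor} of $u(y)$ and $v(y)$. This homomorphism is surjective, as $U-u$ is mapped to $t$. It follows that $c-e\le 72\kappa$.

If $c\ne e$, then $c\ge 2e$ and so $c\le 2(c-e)\le 144\kappa$. This contradicts \eqref{cmu}. Therefore $c=e$. Finally $e>1$, again by \eqref{cmu}.
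\end{proof}

\section{The order of contact along the graph of Frobenius}\label{sec: frobenius}

Up to small terms, Proposition \ref{two} bounds $N/\gamma$ both by $c/\mu$ and by $q\mu/c$. If $\mu$ were a power of $p$, one of these numbers would be at most $p^{m}$. For general $\mu$ both could be close to $\sqrt{q}$. The following strengthening of \eqref{second} removes this difficulty.

\begin{proposition}\label{ppart}
Let $\nu$ be the largest power of $p$ dividing $\mu$. Then
\[
cN\le \nu q\gamma+\mu\,(N+2\alpha+2q\beta).
\]
\end{proposition}

The idea is that the plane curve $H=0$ determines the first $\mu-1$ derivatives of $v$ at the point $F(x)$. This forces these derivatives to have few poles, so that we can differentiate $h$ with respect to $y$ at little cost.

We write $Q=(F^{*}u,F^{*}v)\in K^{2}$ and $v_{i}=D^{(i)}v$. Since $\mu\ge 1$ we have $H(Q)=0$. Define polynomials $H_{jl}\in K[U,V]$ by $H(U+U',V+V')=\sum H_{jl}(U,V)\,U'^{j}V'^{l}$. In particular $H_{10}$ and $H_{01}$ are the partial derivatives of $H$. The chain rule reads
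\begin{equation}\label{chain}
D_{y}^{(i)}h=\sum H_{jl}(u(y),v(y))\,v_{i_{1}}(y)\cdots v_{i_{l}}(y),
\end{equation}
where the sum runs over all $j,l\ge 0$ and $i_{1},\ldots,i_{l}\ge 1$ with $j+i_{1}+\cdots+i_{l}=i$. For $i<\mu$ the left hand side vanishes on $\Gamma$. Hence
\begin{equation}\label{chainQ}
\sum H_{jl}(Q)\,F^{*}(v_{i_{1}}\cdots v_{i_{l}})=0\qquad\textrm{for } 1\le i<\mu,
\end{equation}
with the same range of summation.

\begin{lemma}\label{smooth}
If $\mu\ge 2$, then $H_{01}(Q)\ne 0$.
\end{lemma}

\begin{proof}
We have $\delta_{2}\ge 1$. Otherwise the irreducible polynomial $H\in K[U]$ would be a scalar multiple of $U-F^{*}u$, and $\mu$ would be $1$.

Suppose that $H_{01}(Q)=0$. Then \eqref{chainQ} for $i=1$ shows that $H_{10}(Q)=0$ as well. The polynomials $H_{10}$ and $H_{01}$ are not both zero. For otherwise $H\in K[U^{p},V^{p}]$, and by Proposition \ref{ppower} the irreducible polynomial $H$ would be a $p$-th power. Let $G$ be a non-zero one. For reasons of degree $H$ does not divide $G$, so the resultant $R\in K[U]$ of $H$ and $G$ with respect to $V$ is non-zero.

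The coefficients of $R$ are homogeneous polynomials in those of $H$, of one and the same degree, which is at most $2\delta_{2}$. Thus $\hgt(R)\le 2r_{2}\alpha$. Since $H(Q)=G(Q)=0$, the polynomial $U-F^{*}u$ divides $R$. Comparing heights we obtain
\[
qd_{1}\le 2r_{2}\alpha\le 12qd_{1}\alpha/N .
\]
This contradicts \eqref{par2}.
\end{proof}

\begin{lemma}\label{cheap}
For $0\le i<\mu$ there is an effective divisor $E$ with $q\deg E\le 2i(\alpha+q\beta)$ such that $D_{y}^{(i)}h\in\cL(M_{H})\otimes\cL(M'+E)$.
\end{lemma}

\begin{proof}
For $i=0$ we take $E=0$. So let $i\ge 1$, and hence $\mu\ge 2$. All the elements $H_{jl}(Q)$ lie in $\cL(M_{H}+F^{*}M')$. By Lemma \ref{smooth} we can form the effective divisor
\[
Z=\dv H_{01}(Q)+M_{H}+F^{*}M'.
\]
It has degree at most $\alpha+q\beta$, and $H_{jl}(Q)/H_{01}(Q)\in\cL(Z)$ for all $j$ and $l$.

We claim that $F^{*}v_{s}\in\cL((2s-1)Z)$ for $1\le s<\mu$, and argue by induction on $s$. Divide equation \eqref{chainQ} for the index $s$ by $H_{01}(Q)$. The term with $(j,l)=(0,1)$ becomes $F^{*}v_{s}$. In every other term one has $2j+l\ge 2$ and the indices $i_{1},\ldots,i_{l}$ are smaller than $s$. The polar divisor of such a term is therefore at most
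\[
\Big(1+\sum_{a=1}^{l}(2i_{a}-1)\Big)Z=(1+2s-2j-l)Z\le(2s-1)Z.
\]
This proves the claim.

It follows that $F^{*}w\in\cL(2iZ)$ for each of the products $w=v_{i_{1}}\cdots v_{i_{l}}$ occurring in \eqref{chain}. Let $E$ be the least effective divisor such that all these products lie in $\cL(E)$. At each point $E$ agrees with the polar divisor of one of them, so $F^{*}E\le 2iZ$. Taking degrees we get $q\deg E\le 2i(\alpha+q\beta)$. The functions $H_{jl}(u(y),v(y))$ lie in $\cL(M_{H})\otimes\cL(M')$, and the lemma follows from \eqref{chain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ppart}]
Put $i=\mu-\nu$. By Lucas's Theorem $\binom{\mu}{i}=\binom{\mu}{\nu}$ is not divisible by $p$. Hence $D_{y}^{(i)}h$ is non-zero and has order exactly $\nu$ along $\Gamma$. Its order along $\Delta$ is at least $c-i$. By Lemma \ref{cheap} it has type $(\alpha,\beta+\deg E)$. We apply \eqref{second} to this function and find
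\[
(c-i)N\le(2i+1)(\alpha+q\beta)+\nu q\gamma .
\]
Since $i<\mu$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume \eqref{hyp}. By Proposition \ref{ppower} the quotient $c/\nu$ is a power of $p$. We distinguish two cases.
\begin{enumerate}
\item[$i)$] Suppose that $c/\nu\le p^{m}$. Then $c/\mu\le p^{m}$, and \eqref{cmu} gives $N\le(p^{m}+54\kappa)\gamma$.
\item[$ii)$] Suppose that $c/\nu\ge p^{m+1}$. Since $n\le 2m+1$, we have $\nu q/c\le p^{m}$. We divide the inequality of Proposition \ref{ppart} by $c$ and use \eqref{par1}, \eqref{par2} and \eqref{cmu}. This gives
\[
N\le p^{m}\gamma+\frac{8\gamma}{7N}\Big(N+\frac{N}{6}+24\kappa N\Big)\le(p^{m}+31\kappa)\gamma,
\]
where in the last step we used $\kappa\ge 4/9$.
\end{enumerate}
As $\gamma=2(g-1)$, inequality \eqref{mainineq} holds in both cases.

For the last assertion put $z=N-2p^{m}(g-1)$. If $z>0$, then $z^{3}\le zN^{2}\le 864\,gq^{2}d_{1}d_{2}$ by \eqref{mainineq}, and $864<10^{3}$.
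\end{proof}

\section{Towers of function fields}\label{sec: towers}

By a tower over $\IF_{q}$ we mean a sequence $K_{1}\subseteq K_{2}\subseteq\ldots$ of finite separable extensions of function fields with full constant field $\IF_{q}$, whose genera tend to infinity. Its limit is $\lambda=\lim N(K_{i})/g(K_{i})$, where $N(K_{i})$ is the number of rational places \cite[Section 7.2]{stichtenoth}. In the next proposition the tower need not be recursive or Galois, and nothing is assumed about its ramification.

\begin{proposition}\label{tower}
Let $K_{i}=\IF_{q}(x_{1},\ldots,x_{i})$ be a tower with limit $\lambda$. Suppose that $s\ge 1$ rational places of $\IF_{q}(x_{1})$ split completely in the tower, and that there is a constant $b$ with $\deg x_{i}\le b\deg x_{1}$ in $K_{i}$ for all $i$. Then $\lambda\le A(q;bq^{2}/s^{2})$.
\end{proposition}

\begin{proof}
Let $X_{i}$ be the curve with function field $\IF_{q}(x_{1},x_{i})$ and let $e_{i}$ be the degree of $x_{1}$ on $X_{i}$. The degree of $x_{i}$ on $X_{i}$ is at most $be_{i}$, and $X_{i}$ has at least $se_{i}$ rational points. Hence $\kappa(X_{i})\le bq^{2}/s^{2}$.

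The element $x_{i}$ is a root of a polynomial of degree $e_{i}$ whose coefficients are elements of $\IF_{q}[x_{1}]$ of degree at most $be_{i}$. If the $e_{i}$ were bounded, there would be only finitely many such polynomials and the tower would be finite. So along a subsequence $e_{i}$ tends to infinity. By the Hasse-Weil bound the same holds for $g(X_{i})$. When $g(X_{i})\ge 2$, the Hurwitz formula gives
\[
\frac{N(K_{i})}{g(K_{i})-1}\le\frac{\#X_{i}(\IF_{q})}{g(X_{i})-1}.
\]
We conclude by passing to the limit along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ihara}]
A function field generated by functions of degrees $d_{1}$ and $d_{2}$ has genus at most $(d_{1}-1)(d_{2}-1)$ \cite[Corollary 3.11.4]{stichtenoth}. So a curve with $\kappa(X)\le\kappa$ satisfies $N^{2}\ge q^{2}g/\kappa$. For large $g$ we thus have $N>6q$, and the upper bound follows from Theorem \ref{main}.

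Let now $n=2m+1\ge 3$. Choose $\{j,l\}=\{m,m+1\}$ with $j$ prime to $p$, and put $\mathrm{Tr}_{a}(z)=z+z^{p}+\cdots+z^{p^{a-1}}$. In \cite{bbgs} it is proved that the equations
\[
\mathrm{Tr}_{j}\big(x_{i+1}/x_{i}^{p^{l}}\big)+\mathrm{Tr}_{l}\big(x_{i+1}^{p^{j}}/x_{i}\big)=1
\]
define a tower over $\IF_{q}$ with the following properties: both $x_{i}$ and $x_{i+1}$ have degree $p^{n-1}$ in $\IF_{q}(x_{i},x_{i+1})$, the places $x_{1}=a$ with $a\in\IF_{q}^{*}$ split completely, and the limit is at least $B(q)$. Proposition \ref{tower} applies with $b=1$ and $s=q-1$. Since $q\ge 8$ we have $q^{2}/(q-1)^{2}<2$, and so $A(q;2)\ge B(q)$. Finally $B(p^{3})=2p-4+6/(p+2)$.
\end{proof}

\begin{remark}
The limit of any tower as in Proposition \ref{tower} is thus at most $2p^{m}+864\,bq^{2}/s^{2}$. Similarly, a sequence of curves attaining the Drinfeld-Vl\u{a}du\c{t} bound must satisfy $\liminf\kappa(X)\ge(\sqrt{q}-1-2p^{m})/864$. For large non-square $q$ with $p\ge 5$ this is of order $\sqrt{q}$.
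\end{remark}

\section{Examples, plane curves and linear systems}\label{sec: examples}

In this last section we first show that the first term in Theorem \ref{main} cannot be lowered in any characteristic. The curves we use are well known: for $p=2$ they are the Suzuki curves, and for all $p$ they occur in the ray class fields studied by Lauter \cite{lauter}.

\begin{proposition}
Let $q=p^{2m+1}$ with $m\ge 1$ and put $q_{0}=p^{m}$. The curve $X$ of affine equation $v^{q}-v=u^{q_{0}}(u^{q}-u)$ satisfies $N>6q$, $\kappa(X)<2$ and $N>2p^{m}(g-1)$. Hence, for any fixed $p$, inequality \eqref{mainineq} becomes false if the coefficient $2$ is decreased, whatever constant is put in place of $864$.
\end{proposition}

\begin{proof}
The subextensions of degree $p$ over $\IF_{q}(u)$ have equations $w^{p}-w=a(u^{q+q_{0}}-u^{q_{0}+1})$ with $a\in\IF_{q}^{*}$. The right hand side is Artin-Schreier equivalent to $a^{1/q_{0}}u^{pq_{0}+1}-au^{q_{0}+1}$. So each of them is ramified only at infinity, with conductor of degree $pq_{0}+2$. The conductor-discriminant formula gives $2g-2=-2q+(q-1)(pq_{0}+2)$, that is, $g=pq_{0}(q-1)/2$. All finite rational places split completely, so $N=q^{2}+1>2q_{0}g$. The functions $u$ and $v$ have degrees $q$ and $q+q_{0}$, whence $\kappa(X)<2$. For the last assertion let $m$ tend to infinity.
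\end{proof}

Next we state the special case of Theorem \ref{main} that involves only the degree of a plane model.

\begin{corollary}
The normalization of an absolutely irreducible plane curve of degree $d$ over $\IF_{q}$ has at most
\[
\max\big\{\,6q,\;\; p^{m}d(d-3)+8\,d^{4/3}q^{2/3}\,\big\}
\]
rational points.
\end{corollary}

\begin{proof}
In genus at most $1$ there are at most $6q$ points. Otherwise apply Theorem \ref{main} to the affine coordinates. We have $d_{1},d_{2}\le d$, $2g-2\le d(d-3)$ and $g\le d^{2}/2$, while $10\cdot 2^{-1/3}<8$.
\end{proof}

For fixed $p$, odd $n$ and $d/q^{1/4}\to\infty$, this is smaller than the Hasse-Weil bound $q+1+(d-1)(d-2)\sqrt{q}$ by a factor tending to $\sqrt{p}$.

We end with a variant for arbitrary linear systems, which need not be birational. It is weaker than Theorem \ref{main} in its dependence on $p^{m}$, and is of most interest over prime fields.

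\begin{proposition}\label{systems}
Let $X$ be a curve of genus $g\ge 2$ over $\IF_{q}$ with $N\ge 1$ rational points. If $M'$ is a divisor of degree $d\ge 0$ with $\dim\cL(M')\ge 2qd/N+6$, then
\[
N^{2}\le 44\,p^{m}qd\,(g-1).
\]
\end{proposition}

\begin{proof}
Put $\tau=qd/N$. We have to show that $N\le 22p^{m}\tau\gamma$, so we may assume that $N>17\tau\gamma$. Corollary \ref{gonality} gives $\tau\ge 2/3$ and $d\le\frac{3}{2}\tau\gamma$. Let $T=\lfloor\tau\rfloor+3$, so that $2T\le 2\tau+6\le 11\tau$. Choose a subspace $W\subseteq\cL(M')$ of dimension $2T$. Lemma \ref{siegel} provides $h\in K\otimes W$ of type $(\alpha,d)$ with $c=\ord_{\Delta}h\ge T$, where $\alpha=d+T\gamma$. We have
\[
\alpha+d\le\tfrac{17}{2}\tau\gamma<N/2\qquad\textrm{and}\qquad\alpha+qd<(\tau+\tfrac12)N.
\]
By \eqref{second} the order $\mu=\ord_{\Gamma}h$ is positive. By \eqref{first} we then have $\mu N\le 2c\gamma$. In particular $c>\frac{17}{2}\tau\ge 2\tau+1$, and now \eqref{second} gives $cN\le 2\mu q\gamma$. Thus
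\begin{equation}\label{minimum}
N\le 2\gamma\min\{c/\mu,\;q\mu/c\}.
\end{equation}

Let $f_{1},\ldots,f_{2T}$ be a basis of $W$. An integer $i\ge 0$ is an \emph{order} of $W$ if the row $(D^{(i)}f_{j})_{j}$ is not a $K$-linear combination of the rows of smaller index. There are $2T$ orders. If $i$ is an order and $\binom{i}{i'}$ is not divisible by $p$, then $i'$ is an order too \cite[Corollary 1.9]{sv}. By \eqref{taylor} the number $c$ is an order. So is $\mu$, since applying $F^{*}$ to a matrix does not change its rank.

Let $bp^{a}$ be the leading term of $c$ in base $p$. Then $0,p^{a},\ldots,bp^{a}$ are orders, so $b+1\le 2T$ and $p^{a}\le c<2Tp^{a}$. In the same way $p^{a'}\le\mu<2Tp^{a'}$ for some $a'$. One of the numbers $p^{a-a'}$ and $qp^{a'-a}$ is at most $p^{m}$. Hence \eqref{minimum} gives $N\le 4Tp^{m}\gamma\le 22p^{m}\tau\gamma$.
\end{proof}

\begin{remark}
Let $X$ be a curve over a prime field $\IF_{p}$ with $N\ge\varepsilon\sqrt{p}\,(g-1)$. By Proposition \ref{systems}, every divisor $M'$ of degree less than $\varepsilon^{2}(g-1)/44$ has $\dim\cL(M')<\varepsilon\sqrt{p}/22+6$, however large the genus is. So curves over $\IF_{p}$ that come within a constant factor of the Drinfeld-Vl\u{a}du\c{t} bound, if they exist for large $p$, carry no linear systems of degree $o(g)$ and unbounded dimension.
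\end{remark}

\end{document}
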